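\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\nil}{\mathbf{0}}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}
\newcommand{\Vtx}{\mathsf{Vtx}}
\newcommand{\Loops}{\mathsf{Loops}}
\newcommand{\OneWay}{\mathsf{OneWay}}
\newcommand{\TwoWay}{\mathsf{TwoWay}}
\newcommand{\Even}{\mathsf{Even}}
\newcommand{\Ev}{\mathsf{Ev}}
\newcommand{\Cert}{\mathsf{Cert}}
\newcommand{\Dense}{\mathsf{Dense}}
\newcommand{\Cyc}{\mathsf{Cyc}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\del}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\lt}[1]{\langle #1\rangle}

\title{Hamiltonicity and Regular Tree Languages in Graph Logic}
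\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
\emph{Graph Logic} (GL) is a spatial logic for querying labelled directed
graphs. It extends first-order logic with a connective that splits the edges
of a graph in two, and it is a fragment of monadic second-order logic (MSO).

We settle two questions about the size of this fragment. We prove that
Hamiltonicity is definable in GL, without recursion, on all finite directed
graphs. More generally, GL can quantify over the spanning subgraphs of bounded
degree that have no source and no sink. We then prove that GL does not define
all regular languages of binary trees, even when the trees are unlabelled.
It follows that separation logic without the magic wand is weaker than MSO on
connected heaps of bounded in-degree.
\end{abstract}

\section{Introduction}

The subject of this paper is the expressive power of \emph{Graph Logic} (GL),
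introduced by Cardelli, Gardner and Ghelli~\cite{CGG}. Its models are finite
multisets of labelled directed edges. Besides the first-order connectives it has
a spatial one: a graph satisfies $\varphi\mid\psi$ if its edges can be divided
into a part that satisfies $\varphi$ and a part that satisfies $\psi$.
Throughout, GL means the logic without recursion.

A split quantifies over a set of edges, so GL is contained in MSO with
quantification over edge sets. The quantification is restricted, however.
After a split each part is examined alone, and neither part knows what the other
contains. Dawar, Gardner and Ghelli~\cite{DGG} showed that GL nevertheless
defines complete problems at every level of the polynomial hierarchy, and that
it coincides with MSO on strings. Marcinkowski~\cite{Mar} separated GL from MSO
using quantification over labels. Antonopoulos and Dawar~\cite{AD} obtained a
separation without it, on forests. To our knowledge, two basic cases have
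remained undecided: whether GL defines Hamiltonicity, and whether its agreement
with MSO extends from strings to binary trees.

\medskip

Hamiltonicity is the standard example of a property for which MSO needs sets of
edges~\cite{CE}, and it appears to need exactly what a split forgets. Let $\Cyc$
describe the directed cycles. The formula $\Cyc\mid\top$ selects a cycle, but
the vertices that the cycle misses are no longer visible from it. Quantifying
over these vertices before the split does not help, as it only says that each
vertex lies on some cycle.

We show that Hamiltonicity is definable all the same
(Corollary~\ref{c:ham}). Our formula discards the edges outside the cycle in a
fixed number of steps. Each step removes a subgraph whose shape prevents it from
containing all the edges at any vertex. Three shapes do most of the work:
subgraphs in which no vertex is both entered and left, subgraphs with even
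out-degrees, and subgraphs of large minimum degree. The delicate one is the
second, because a subgraph can verify the parity of its own out-degrees only if
it is sufficiently well connected. A decomposition lemma shows that the
vertices responsible for poor connectivity can be protected by giving each of
them a neighbour of small degree. The argument applies to every spanning subgraph
of bounded degree without sources and sinks (Theorem~\ref{t:span}).

As the models of GL are directed, Hamiltonian cycles here follow the direction
of the edges. Undirected graphs are covered through their usual representation
as symmetric relations. We do not settle the variant in which a cycle may
traverse an edge backwards.

\medskip

On binary trees the answer is negative (Theorem~\ref{t:tree}). The proof
of~\cite{AD} hides a small modification of one tree among the many other
components of a forest. We borrow the idea that a component which occurs many
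times can be added once more unnoticed. In a single tree such components must
come from the split itself, so different splits tolerate different
modifications. We need one modification that all splits tolerate, and we obtain
it by taking commutators in a finite group.

\bigskip
\noindent\textbf{Other related work.}
The thesis~\cite{Ant} studies GL and its extension with recursion. Kuncak and
Rinard~\cite{KR} encode second-order quantifiers by spatial conjunction, using
auxiliary relation symbols that GL does not have. Iosif and Zuleger~\cite{IZ}
compare MSO with a negation-free spatial logic that has inductive definitions.
Brochenin, Demri and Lozes~\cite{BDL} asked whether separation logic without
the magic wand is weaker than MSO. This was answered in~\cite{AD}, and
Corollary~\ref{c:sl} strengthens that answer. Our use of commutators in $A_5$ to
combine several conditions is in the spirit of Barrington's theorem~\cite{Bar}.

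\paragraph{Structure of the paper.}
Section~\ref{s:back} recalls the models and the logic. Section~\ref{s:ham}
constructs the formula for Hamiltonicity. Section~\ref{s:tree}, which is
independent of Section~\ref{s:ham}, treats binary trees. Section~\ref{s:concl}
lists the questions that remain.

\section{Background}\label{s:back}

We follow~\cite{CGG,DGG}.

\subsection{Graphs}

Fix an infinite set of \emph{names} and an infinite set of \emph{labels}. An
\emph{edge} $a(u,v)$ has a label $a$, a tail $u$ and a head $v$, where $u,v$ are
names. A \emph{graph} is a finite multiset of edges, so loops and parallel edges
are allowed. The set $V(G)$ of \emph{vertices} consists of the names occurring
in $G$. We write $G_1\mid G_2$ for the sum of two multisets. A \emph{subgraph}
of $G$ is a sub-multiset $F$, and it is \emph{spanning} if $V(F)=V(G)$.

If $u\neq v$ and there is an edge from $u$ to $v$, then $v$ is an
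\emph{out-neighbour} of $u$, $u$ is an \emph{in-neighbour} of $v$, and the two
are \emph{neighbours}. The \emph{degree} of a vertex is its number of
neighbours, and its \emph{out-degree} is its number of out-neighbours. Thus
degrees ignore loops and multiplicities. A graph is \emph{two-way} if every
vertex has an in-neighbour and an out-neighbour.

Components, spanning trees and proper colourings refer to the simple undirected
graph given by the neighbour relation. We write $c(Q)$ for the number of
components of $Q$. By greedy colouring, a loop-free graph is $(m+1)$-colourable
if each of its non-empty subgraphs has a vertex of degree at most $m$. In
particular, a loop-free graph with out-degrees at most $k$ is
$(2k+1)$-colourable. We shall also use Hall's theorem and the following result.

\begin{thm}[Win~\cite{Win}]\label{t:win}
Let $Q$ be a connected undirected graph and let $\Delta\geq3$. If
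$c(Q-S)\leq(\Delta-2)|S|+2$ for every set $S$ of vertices, then $Q$ has a
spanning tree of maximum degree at most $\Delta$.
\end{thm}

\subsection{Graph Logic}

Let $\xi,\xi'$ range over names and name variables, and $\alpha,\alpha'$ over
labels and label variables. The atomic formulas are $\top$, $\nil$,
$\alpha(\xi,\xi')$, $\xi=\xi'$ and $\alpha=\alpha'$. Formulas are built from
them using the Boolean connectives, the connective $\mid$, and quantifiers over
all names and over all labels. The non-classical clauses of satisfaction are:
\[
\begin{array}{lcl}
G\models\nil &\text{iff}& G\text{ is empty},\\
G\models a(u,v) &\text{iff}& G\text{ consists of the single edge }a(u,v),\\
G\models\varphi_1\mid\varphi_2 &\text{iff}&
 G=G_1\mid G_2\text{ for some }G_1\models\varphi_1\text{ and }G_2\models\varphi_2 .
\end{array}
\]
We put
\[
E(x,y)\eqdef\exists a.\,(a(x,y)\mid\top),\qquad
\Vtx(x)\eqdef\exists y.\,(E(x,y)\lor E(y,x)).
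\]
Every first-order property of the relation $E$ is therefore definable. For
instance, there is a sentence $\TwoWay$ for the two-way graphs, and degrees can
be compared with constants.

\section{Definability of Hamiltonicity}\label{s:ham}

We first introduce a modality that deletes edges without losing vertices. We
then show that a fixed sequence of such deletions can lead from any graph to any
of its two-way spanning subgraphs of bounded degree.

\subsection{Safe deletions}

\begin{defi}[Safety]
A sentence $\beta$ is \emph{safe in} $G$ if $V(G')=V(G)$ whenever $G=B\mid G'$
and $B\models\beta$. We write $G\to_\beta G'$ if $\beta$ is safe in $G$ and
$G=B\mid G'$ for some $B\models\beta$. We put
\[
\del\beta\varphi\;\eqdef\;(\beta\mid\varphi)\;\land\;
\forall x.\,\bigl(\Vtx(x)\Rightarrow\neg(\beta\mid\neg\Vtx(x))\bigr).
\]
\end{defi}

The second conjunct says that $\beta$ is safe, which gives the following.

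\begin{lem}\label{l:modal}
For sentences $\beta$ and $\varphi$, we have $G\models\del\beta\varphi$ iff
$G\to_\beta G'$ for some $G'\models\varphi$. If $G\to_\beta G'$, then $G'$ is a
spanning subgraph of $G$. \qed
\end{lem}

We write $\to_\beta^n$ and $\del\beta^n$ for $n$-fold iteration. Three of the
four sentences that we use for $\beta$ are first-order properties of $E$:
\[
\begin{array}{lcl}
\Loops &\eqdef& \forall x,y.\,(E(x,y)\Rightarrow x=y),\\
\OneWay &\eqdef& \neg\exists x,y,z.\,(E(x,y)\land E(y,z)),\\
\Dense_m &\eqdef& \text{``every vertex has degree greater than $m$''}.
\end{array}
\]
All four will be true of the empty graph, so a step may delete nothing.

\begin{lem}\label{l:colour}
Let $G=D\mid G'$, where $G'$ is a two-way spanning subgraph of $G$ and $D$ is
loop-free and $n$-colourable. Then $G\to^n_{\OneWay}G'$.
\end{lem}

\begin{proof}
Colour $D$ properly, and let $D_i$ consist of its edges whose tail has colour
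$i$. No head of an edge of $D_i$ has colour $i$, so $D_i\models\OneWay$. Delete
$D_1,\dots,D_n$ in turn. Each intermediate graph has $G'$ as a spanning
subgraph, and so is two-way. In a two-way graph, a subgraph containing all the
edges at some vertex has an edge entering it and an edge leaving it. Hence
$\OneWay$ is safe at each step.
\end{proof}

Lemma~\ref{l:colour} would suffice on graphs of bounded chromatic number. The
next two subsections provide the tools for the general case.

\subsection{Parity of out-degrees}

Let $\Cert(x)$ be a formula stating that
\begin{itemize}
\item no edge has head $x$,
\item every vertex other than $x$ has degree at most $4$, and
\item the number of vertices other than $x$ of degree $1$ or $3$ is $0$ or $2$.
\end{itemize}
Define $\Ev(x)\eqdef\Cert(x)\mid\neg\exists y.\,E(x,y)$. The second part of the
next lemma uses the familiar construction of a join in a tree.

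\begin{lem}\label{l:parity}
Let $v$ be a vertex of a graph $B$.
\begin{enumerate}
\item If $B\models\Ev(v)$, then $v$ has even out-degree.
\item Suppose that $B$ is loop-free, that $v$ has even out-degree, and that the
component of $v$ has a spanning tree of maximum degree at most $3$. Then
$B\models\Ev(v)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $J$ be the part satisfying $\Cert(v)$. It contains all the edges leaving
$v$ and none entering $v$. So the degree of $v$ in $J$ is its out-degree in $B$.
An even number of the other vertices of $J$ have odd degree. By the handshake
lemma, the degree of $v$ in $J$ is even.

(2) Let $T$ be the tree and $N$ the set of out-neighbours of $v$. The forest
$T-v$ has at most three components. Within each of them pair up the members of
$N$, leaving one unpaired if their number is odd. Since $|N|$ is even, $0$ or $2$
members of $N$ remain unpaired. Let $Z$ be the symmetric difference of the paths
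of $T-v$ that join paired vertices. The vertices of odd degree in $Z$ are exactly
the paired ones.

Let $J$ consist of all the edges leaving $v$, together with one edge of $B$ for
each undirected edge of $Z$. A vertex $u\neq v$ has the same degree in $J$ as in
$Z$, plus one if $u\in N$. This number is at most $4$, and it is odd exactly when
$u$ is an unpaired member of $N$. Thus $J\models\Cert(v)$, and no edge outside
$J$ leaves $v$.
\end{proof}

Our fourth sentence is
\[
\Even_d\eqdef\text{``every vertex $x$ of positive out-degree has out-degree
greater than $d$ and satisfies $\Ev(x)$''}.
\]

\subsection{A decomposition lemma}

Let $H$ be a loop-free graph, $V\supseteq V(H)$ a finite set of names, and
$k\geq0$. Given $X\subseteq V$, call a vertex of $V\setminus X$ \emph{$X$-light}
if it has at most $k$ out-neighbours in $V\setminus X$. Let $H_X$ consist of the
edges of $H$ that have both ends in $V\setminus X$ and whose tail is not
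$X$-light. When speaking of the components of $H_X$ we take its vertex set to be
all of $V\setminus X$, so that isolated vertices count. If $X\subseteq X'$, then
every edge of $H_{X'}$ is an edge of $H_X$.

The choice of $X$ below is modelled on the Tutte--Berge formula.

\begin{lem}[Decomposition]\label{l:dec}
There is a set $X\subseteq V$ such that:
\begin{enumerate}
\item every component of $H_X$ has a spanning tree of maximum degree at most $3$;
\item there is a map $w:X\to V\setminus X$ such that $w(x)$ is a neighbour of $x$
in $H$ for each $x\in X$, and no vertex has more than $k+1$ preimages.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $X$ to maximise $c(H_X)-|X|$.

(1) Let $Q$ be a component of $H_X$ and $S$ a set of vertices of $Q$. The graph
$H_{X\cup S}$ has the same vertices as $H_X-S$, and no additional edges.
Together with the choice of $X$, this gives
\[
c(H_X)-1+c(Q-S)\;\leq\;c(H_{X\cup S})\;\leq\;c(H_X)+|S| .
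\]
So $c(Q-S)\leq|S|+1$, and Theorem~\ref{t:win} applies with $\Delta=3$.

(2) Let $Y\subseteq X$, and let $N$ be the set of vertices of $V\setminus X$ that
have a neighbour in $Y$. Let $U$ consist of $N$ and of the out-neighbours in
$V\setminus X$ of the $X$-light members of $N$. Then $|U|\leq(k+1)|N|$.

Consider an edge of $H_{X\setminus Y}$ that is not in $H_X$. If it has an end in
$Y$, its other end is in $Y\cup N$. Otherwise its tail is $X$-light but not
$(X\setminus Y)$-light. The tail then has an out-neighbour in $Y$, so it lies in
$N$, and the head lies in $U$. In both cases the two ends belong to $Y\cup U$.

Therefore every component of $H_X$ that avoids $U$ is also a component of
$H_{X\setminus Y}$. Using the choice of $X$ again,
\[
c(H_X)-|U|\;\leq\;c(H_{X\setminus Y})\;\leq\;c(H_X)-|Y| .
\]
Hence $|Y|\leq(k+1)|N|$ for every $Y\subseteq X$. Hall's theorem, applied with
$k+1$ copies of each vertex of $V\setminus X$, yields $w$.
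\end{proof}

\subsection{Quantifying over spanning subgraphs}

\begin{prop}\label{p:reach}
Let $d\geq1$, and let $F$ be a two-way spanning subgraph of $G$ with all degrees
at most $d$. Then
\[
G\;\to_{\Loops}\;\to^{d+4}_{\OneWay}\;\to_{\Even_d}\;\to^{2d+6}_{\OneWay}\;
\to_{\Dense_{2d+3}}\;\to^{2d+4}_{\OneWay}\;F ,
\]
where juxtaposition denotes composition of relations.
\end{prop}

\begin{proof}
Put $V=V(G)$, $k=d+2$ and $m=d+k+1=2d+3$. At every stage the current graph has
the form $F\mid H$, and we call the edges of $H$ \emph{surplus} edges. We delete
only surplus edges, so the current graph is always two-way with vertex set $V$.

\smallskip\noindent
\emph{Step 1: loops and parallel edges.}
Every vertex has a neighbour, so $\Loops$ is safe. Delete all surplus loops. The
surplus edges joining two vertices that are neighbours in $F$ form a
$(d+1)$-colourable graph. Delete them in $d+1$ steps by Lemma~\ref{l:colour}.

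\smallskip\noindent
\emph{Step 2: making large out-degrees odd.}
For each vertex $v$ that has even out-degree and is the tail of a surplus edge,
choose the head $u$ of one such edge, and select all the edges from $v$ to $u$.
By Step~1 they are all surplus. The selected edges form a graph with out-degrees
at most $1$, which is $3$-colourable. Delete them in $3$ steps. A vertex that is
not the tail of a surplus edge has the same out-degree as in $F$. So in the
resulting graph,
\begin{equation}\label{e:odd}
\text{every out-degree is odd or lies between $1$ and $d$.}
\end{equation}

\smallskip\noindent
\emph{Step 3: the even deletion.}
The sentence $\Even_d$ is now safe. Indeed, suppose that a subgraph satisfying it
contains all the edges at a vertex $v$. Then $v$ has the same positive out-degree
in the subgraph as in the current graph. By Lemma~\ref{l:parity}(1) this
out-degree is even, and it exceeds $d$, contrary to~\eqref{e:odd}.

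Apply Lemma~\ref{l:dec} to the current surplus graph $H$. We obtain $X$, $w$, and
a spanning tree of maximum degree at most $3$ in each component of $H_X$. Every
positive out-degree in $H_X$ is at least $k+1\geq4$. For each vertex $v$ of odd
out-degree in $H_X$ we can thus choose an out-neighbour $v'$ in $H_X$ that is not
adjacent to $v$ in the tree. Let $B$ be $H_X$ without the edges from $v$ to $v'$,
for all such $v$.

All adjacencies used by the trees survive in $B$. Every positive out-degree in
$B$ is even and at least $k>d$. By Lemma~\ref{l:parity}(2), $B\models\Even_d$.
Delete $B$.

\smallskip\noindent
\emph{Step 4: giving each vertex of $X$ a neighbour of small degree.}
For each $x\in X$ reserve one surplus edge between $x$ and $w(x)$. These edges
were not deleted in Step~3. Let $D$ consist of all unreserved surplus edges with
at least one end outside $X$.

Along the edges of $D$ that have both ends outside $X$, an $X$-light vertex has at
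most $k$ out-neighbours, and any other vertex has at most one. So these edges
admit a proper colouring of $V\setminus X$ with $2k+1$ colours. Giving one further
colour to all of $X$ colours $D$ properly. Delete $D$ in $2k+2=2d+6$ steps.

Now every vertex outside $X$ has degree at most $d+(k+1)=m$, and every vertex of
$X$ has a neighbour outside $X$.

\smallskip\noindent
\emph{Step 5: the dense deletion.}
A subgraph satisfying $\Dense_m$ contains no edge with an end outside $X$. Every
vertex is incident with such an edge, so $\Dense_m$ is safe. Delete a maximal
subgraph of the surplus graph that satisfies $\Dense_m$.

The sum of two graphs satisfying $\Dense_m$ also satisfies it. By maximality,
every non-empty subgraph of the remaining surplus graph has a vertex of degree at
most $m$. That graph is therefore $(m+1)$-colourable. Deleting it in $m+1=2d+4$
steps leaves $F$.
\end{proof}

\begin{thm}[Spanning subgraphs]\label{t:span}
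For every GL sentence $\varphi$ and every $d\geq1$, there is a GL sentence that
holds of a graph $G$ iff $G$ has a two-way spanning subgraph, with all degrees at
most $d$, that satisfies $\varphi$.
\end{thm}

\begin{proof}
Let $\psi$ be the conjunction of $\varphi$, $\TwoWay$ and ``all degrees are at
most $d$''. Take the sentence
\[
\del\Loops\;\del\OneWay^{d+4}\;\del{\Even_d}\;\del\OneWay^{2d+6}\;
\del{\Dense_{2d+3}}\;\del\OneWay^{2d+4}\;\psi .
\]
If $G$ satisfies it, then Lemma~\ref{l:modal} gives a spanning subgraph satisfying
$\psi$. The converse follows from Proposition~\ref{p:reach} and the same lemma.
\end{proof}

\begin{cor}[Hamiltonicity]\label{c:ham}
The graphs that have a directed Hamiltonian cycle are definable in GL.
\end{cor}

\begin{proof}
Let $\theta\eqdef\TwoWay\land\neg\nil$ and
$\Cyc\eqdef\theta\land\neg(\theta\mid\neg\nil)$. Every model of $\theta$ contains
a directed cycle of length at least $2$, and these cycles are minimal models of
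$\theta$. So they are exactly the models of $\Cyc$. Apply Theorem~\ref{t:span} to
$\Cyc$ with $d=2$. If a loop is to count as a cycle, add the disjunct ``there is
exactly one vertex''.
\end{proof}

\begin{rem}
The sentence uses no constants and never compares labels, so it also works on
unlabelled simple directed graphs. Other choices of $\varphi$ define, for
example, the graphs whose vertices can be partitioned into directed cycles of
length at least $2$, or into directed triangles.
\end{rem}

\section{Undefinability on binary trees}\label{s:tree}

In this section a \emph{tree} is finite, rooted and unordered, and each node has
at most two children. All edges carry the same label. They may all point away from
the root or all point towards it; the proof is the same for both conventions. We
write $\bullet$ for the tree with one node.

On such graphs label variables can be eliminated, from the outside in. A sentence
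$\exists a.\varphi$ is equivalent to the disjunction of its instances at the common
label, at the labels occurring in $\varphi$, and at one further label. The same
holds in the presence of free name variables. We therefore ignore labels.

\subsection{Equivalence up to a given rank}

The material of this subsection is standard; see~\cite{DGG,AD} for the
corresponding games. A \emph{marked graph} is a graph with an assignment of names
to finitely many variables, its \emph{marks}. A marked name need not be a vertex.
Both parts of a split inherit all the marks. The \emph{rank} of a formula is the
nesting depth of quantifiers and of $\mid$. For graphs with the same marks,
$G\equiv_r H$ means that they satisfy the same constant-free formulas of rank at
most $r$. Forgetting a mark preserves $\equiv_r$.

For fixed marks, $\equiv_r$ has finitely many classes, each defined by a formula of
rank $r$. Consequently $G\equiv_{r+1}H$ holds iff $G\equiv_0H$ and the following
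conditions hold, along with those obtained by exchanging $G$ and $H$:
\begin{itemize}
\item every extension of $G$ by a new mark is $\equiv_r$ to such an extension of $H$;
\item if $G=G_1\mid G_2$, then $H=H_1\mid H_2$ with $G_1\equiv_rH_1$ and
$G_2\equiv_rH_2$.
\end{itemize}

Two marked graphs are \emph{compatible} if they agree on their common marks, and
every name occurring in both, as a vertex or a marked name, is the value of a
common mark. For an unmarked graph $P$, let $nP$ be the sum of $n$ vertex-disjoint
copies of $P$.

\begin{lem}\label{l:comp}
\leavevmode
\begin{enumerate}
\item Let $G,H$ be compatible and let $G',H'$ be compatible. If $G\equiv_rG'$ and
$H\equiv_rH'$, then $G\mid H\equiv_rG'\mid H'$.
\item For each $r$ there is $n_r$ such that $nP\equiv_r(n+1)P$ for all $n\geq n_r$
and all $P$.
\end{enumerate}
\end{lem}

\begin{proof}
Both parts are by induction on $r$.

(1) By compatibility, the atomic formulas true in the sum are determined by those
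true in the summands. A split is matched separately in the two summands. A new mark
on a marked name is matched by the corresponding marked name. A new mark on any other
name concerns at most one summand and is matched there, using a fresh name if the
matching name is not a vertex. Compatibility is preserved in every case.

(2) Take $n_0=1$ and $n_{r+1}=q^2n_r+1$, where $q$ is the number of unmarked
$\equiv_r$-classes. A new mark concerns at most one copy of $P$, and the induction
hypothesis applies to the other copies. In a split, more than $n_r$ copies are divided
into the same pair of classes. By (1) and the induction hypothesis, adding or removing
one such copy changes the class of neither part.
\end{proof}

\subsection{A regular tree language}

\begin{defi}[Value]
Each node $v$ of a tree has a value in $\mathbb Z_5$. A leaf has value $1$. Any other
node has value $\pi_v(s)$, where $s$ is the sum of the values of its children. If $v$
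has one child, $\pi_v$ is the identity. If it has two, $\pi_v$ is given by the first
applicable line:
\[
\pi_v(x)=\begin{cases}
-x & \text{if some child of $v$ is a leaf,}\\
2x & \text{if some child of $v$ has two children, exactly one of them a leaf,}\\
x^3 & \text{if some child of $v$ has two children, neither of them a leaf,}\\
x & \text{otherwise.}
\end{cases}
\]
We write $\val(t)$ for the value of the root of $t$, and put $L=\{t:\val(t)=0\}$.
\end{defi}

The language $L$ is definable in MSO: one guesses the five sets of nodes of each value
and checks the definition locally.

We shall build trees from words. For each tree $t$, the \emph{letter} $\lt t$ consists
of a path $p_0p_1p_2$ rooted at $p_0$, its \emph{spine}, with the root of $t$ as a
second child of $p_0$. The letter $\lt{}$ is the spine alone. A \emph{word} is a
non-empty sequence of letters, in which the node $p_2$ of each letter is identified
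with the node $p_0$ of the next. We view a word as a graph with two marks: its
\emph{top}, which is the first $p_0$, and its \emph{bottom}, which is the last $p_2$.
To \emph{graft} a tree at a node is to identify its root with that node.

If a tree of value $x$ is grafted at the bottom of a word $u$, the top receives a value
$\chi(u)(x)$ that depends only on $u$ and $x$. Indeed, $p_1$ always has exactly one
child, so
\[
\chi(\lt{})(x)=x,\qquad \chi(\lt t)(x)=\pi^t(x+\val(t)),\qquad
\chi(uw)=\chi(u)\circ\chi(w),
\]
where $\pi^t=\pi_{p_0}$ is one of the four maps above and depends only on $t$. Thus
$\chi$ is a homomorphism from words to the symmetric group $S_5$. Let $\wedge$ denote
the tree consisting of a root and two leaves.

\begin{lem}\label{l:chi}
\leavevmode
\begin{enumerate}
\item If $\val(t)\neq\val(t')$, then $\chi(\lt t)\neq\chi(\lt{t'})$.
\item No other letter has the same image under $\chi$ as $\lt\bullet$.
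\item For $i=1,2$, let $s_i$ be obtained from $\wedge$ by grafting trees other than
$\bullet$ at exactly $i$ of its leaves. Then the two permutations
$\chi(\lt{s_i})\circ\chi(\lt\wedge)^{-1}$ do not commute.
\item $\chi$ is onto $S_5$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $x\mapsto x^3$ is the transposition $(2\;3)$. It is not affine, as it has
exactly three fixed points. So the four possible maps $\pi^t$ lie in distinct left cosets
of the group of translations, and $\chi(\lt t)$ determines both $\pi^t$ and $\val(t)$.
This gives (1). It also gives (2), because $\pi^t$ is $x\mapsto-x$ only for $t=\bullet$.

We have $\val(\wedge)=3$ and $\chi(\lt\wedge)(x)=x+3$. The permutations in (3) thus
have the forms $x\mapsto2(x+b)$ and $x\mapsto(x+b')^3$. The first is a $4$-cycle. Its
centraliser in $S_5$ consists of its powers, which are affine, while the second is not
affine. Finally, the image of $\chi$ is a subgroup containing a $5$-cycle and a
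transposition, which gives (4).
\end{proof}

\subsection{Replacing a letter}

In this subsection and in Lemma~\ref{l:key} we fix $r$ and assume:
\begin{equation}\tag{$H_r$}
\text{there are trees $t_0\in L$ and $t_1\notin L$ such that $t_0\equiv_rt_1$, with
their roots marked.}
\end{equation}

A \emph{colouring} of a word is a split of its edges into a red part and a blue part.
Its \emph{type} is the pair of $\equiv_r$-classes of the two parts. By
Lemma~\ref{l:comp}(1), the types form a finite semigroup $N$ under concatenation. Let
$\Sigma(u)\subseteq N$ be the set of types of the colourings of $u$. With subsets of $N$
multiplied elementwise, we have
\[
\Sigma(uw)=\Sigma(u)\,\Sigma(w).
\]

\begin{defi}
Let $f\in N$, let $\ell$ be a letter, and let $R$ be a set of letters. We write
$\ell\leadsto_fR$ if, for all words $u,w$ with $f\in\Sigma(u\ell w)$, there is
$\ell'\in R$ with $f\in\Sigma(u\ell'w)$.
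\end{defi}

\begin{lem}[Replacement]\label{l:repl}
For every idempotent $f\in N$, there are letters satisfying one of the following:
\begin{enumerate}
\item[(a)] $\ell\leadsto_f\{\ell'\}$ and $\chi(\ell)\neq\chi(\ell')$;
\item[(b)] $\ell\leadsto_f\{\ell_1,\ell_2\}$, and $\chi(\ell_1)\chi(\ell)^{-1}$ does not
commute with $\chi(\ell_2)\chi(\ell)^{-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a coloured word of type $f$ an \emph{$f$-word}. Concatenations of $f$-words are
$f$-words. A \emph{blue piece} is a tree that occurs, in some $f$-word, as a component of
the blue part containing neither the top nor the bottom. It has at least one edge. Red
pieces are defined in the same way.

Let $P$ be a blue piece, occurring in the $f$-word $y$. The blue part $B$ of $y^{n_r}$ has
$n_r$ unmarked components isomorphic to $P$. By Lemma~\ref{l:comp}, adding a disjoint copy
of $P$ to $B$ does not change its class. The blue part of every $f$-word is $\equiv_r$ to
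$B$, so it has the same property. We obtain the following rule, and its counterpart with
the colours exchanged:
\begin{quote}
$(*)$ If a blue piece is grafted, in blue, at an unmarked node of an $f$-word that meets no
blue edge, then the classes of both parts are unchanged.
\end{quote}
We distinguish three cases.

\smallskip\noindent
\emph{Case 1: every $f$-word is monochromatic.}
By $(H_r)$ and Lemma~\ref{l:comp}(1), $\lt{t_0}\leadsto_f\{\lt{t_1}\}$. This is (a), by
Lemma~\ref{l:chi}(1).

\smallskip\noindent
\emph{Case 2: there are a blue piece $P$ and a red piece $P'$.}
Let $s_1$ be $\wedge$ with $P$ grafted at one leaf, and let $s_2$ be $\wedge$ with $P'$
grafted at both leaves. Consider an occurrence of $\lt\wedge$ in an $f$-word. If one of the
two edges of $\wedge$ is red, graft $P$ in blue at its leaf. If both are blue, graft $P'$ in
red at both leaves. By $(*)$, $\lt\wedge\leadsto_f\{\lt{s_1},\lt{s_2}\}$. This is (b), by
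Lemma~\ref{l:chi}(3).

\smallskip\noindent
\emph{Case 3: neither of the above.}
Some $f$-word $y$ uses both colours, and by symmetry we may assume that there is no red
piece. If an $f$-word $z$ had a blue edge on its spine, then a red edge of $y$ would lie in
a red piece of $zyz$. So the spine of every $f$-word is red. A blue edge in the middle factor
of $yyy$ then lies in a blue piece $P$.

Suppose first that the tree with one edge is a blue piece. In a colouring of $u\lt{}w$ of
type $f$, the node $p_0$ of the displayed letter is unmarked and meets only red edges. By
$(*)$, $\lt{}\leadsto_f\{\lt\bullet\}$.

Otherwise, consider a colouring of $u\lt\bullet w$ of type $f$. The edge joining $p_0$ to
$\bullet$ is red, since if it were blue it would form a piece by itself. Grafting $P$ at its
leaf shows that $\lt\bullet\leadsto_f\{\lt P\}$. In both situations we have (a), by
Lemma~\ref{l:chi}(2).
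\end{proof}

\subsection{Separation from MSO}

The replacement in Lemma~\ref{l:repl} depends on $f$. We now combine these replacements into
one that preserves all types at once.

\begin{lem}\label{l:key}
Under $(H_r)$, there are words $u,w$ with $\Sigma(u)=\Sigma(w)$ and $\chi(u)\neq\chi(w)$.
\end{lem}

\begin{proof}
Suppose not. Then $\chi$ induces a homomorphism, also written $\chi$, from the finite
semigroup $M=\{\Sigma(u):u\text{ a word}\}$ onto $S_5$. Let $e$ be an idempotent in the
minimal ideal of $M$. It is a standard fact about finite semigroups that $\Gamma=eMe$ is then
a group with identity $e$ (see~\cite[Appendix~A]{RS}). Since $\chi(e)$ is the identity,
$\chi(\Gamma)=S_5$. For a letter $\ell$ put $[\ell]=e\,\Sigma(\ell)\,e\in\Gamma$, so that
$\chi([\ell])=\chi(\ell)$.

The elements of $\Gamma$ are subsets of $N$. In particular $e$ is a subsemigroup of $N$ with
$ee=e$. Let $I$ be the set of idempotents of $N$ that belong to $e$. For $f\in I$, the group
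$\Gamma$ acts by right multiplication on the family of sets
\[
\Omega_f=\{fg:g\in\Gamma\},\qquad\text{where } fg=\{fn:n\in g\}.
\]
Let $K_f$ be the kernel of this action, a normal subgroup of $\Gamma$.

\smallskip\noindent
\emph{Claim 1: $\bigcap_{f\in I}K_f=\{e\}$.}
Any element of $e$ is a product of $|N|+2$ elements of $e$. Two of the non-empty proper
prefixes of this product are equal. So the element can be written $abc$ with $a,b,c\in e$ and
$ab=a$. It equals $afc$, where $f\in I$ is the idempotent power of $b$. Hence
$e=\bigcup_{f\in I}efe$. If $g$ belongs to every $K_f$, then $(fe)g=fe$ for all $f\in I$, and
\[
g=eg=\bigcup_{f\in I}e(fe)g=\bigcup_{f\in I}efe=e .
\]

\smallskip\noindent
\emph{Claim 2: $\chi(K_f)$ is non-trivial for each $f\in I$.}
Take $\ell\leadsto_fR$ from Lemma~\ref{l:repl}. We first show that every point $fg$ of
$\Omega_f$ is fixed by $[\ell'][\ell]^{-1}$ for some $\ell'\in R$.

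Put $h=(g[\ell])^{-1}$, and choose words $u,w$ with $\Sigma(u)=g$ and $\Sigma(w)=h$. Then
$\Sigma(u\ell w)=g[\ell]h=e$, which contains $f$. So for some $\ell'\in R$ the element
$j=g[\ell']h=\Sigma(u\ell'w)$ of $\Gamma$ contains $f$. It follows that
$fe=ffe\subseteq fje=fj$. Multiplying repeatedly by $j$ gives
\[
fe\subseteq fj\subseteq fj^2\subseteq\cdots .
\]
Some positive power of $j$ is $e$, so $fj=fe$. Multiplying by $h^{-1}=g[\ell]$, we get
$fg[\ell']=fg[\ell]$, as required.

In case (a) of Lemma~\ref{l:repl}, the element $[\ell'][\ell]^{-1}$ therefore lies in $K_f$,
and its image under $\chi$ is non-trivial. In case (b), the elements $[\ell_1][\ell]^{-1}$ and
$[\ell_2][\ell]^{-1}$ act on $\Omega_f$ with disjoint supports. Their commutator thus lies in
$K_f$, and its image under $\chi$ is non-trivial. This proves Claim~2.

\smallskip
Each $\chi(K_f)$ is a non-trivial normal subgroup of $S_5$, so it contains $A_5$. If $K,K'$ are
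normal subgroups of $\Gamma$ whose images contain $A_5$, then
\[
\chi(K\cap K')\supseteq\chi([K,K'])\supseteq[A_5,A_5]=A_5 .
\]
As $I$ is finite, the image of $\bigcap_{f\in I}K_f$ contains $A_5$. This contradicts Claim~1.
\end{proof}

\begin{thm}[Binary trees]\label{t:tree}
No GL sentence holds of exactly those trees that belong to $L$. Hence GL is strictly less
expressive than MSO on unlabelled binary trees.
\end{thm}

\begin{proof}
We prove by induction on $r$ that
\begin{equation}\tag{$W_r$}
\text{there are words $u\equiv_rw$ with $\chi(u)\neq\chi(w)$.}
\end{equation}

First observe that $(W_r)$ implies $(H_r)$. Pick $x$ with $\chi(u)(x)\neq\chi(w)(x)$. By
Lemma~\ref{l:chi}(4), there are words $p,q$ with $\chi(q)(1)=x$ and $\chi(pu)(x)=0$. Let $t_0$
and $t_1$ be $puq$ and $pwq$ with the bottom mark forgotten. Their bottom nodes are leaves, so
$t_0\in L$ and $t_1\notin L$. By Lemma~\ref{l:comp}(1), $t_0\equiv_rt_1$.

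Every word has at least two edges and two distinct marked names. So all words are
$\equiv_0$-equivalent, and $(W_0)$ holds.

Assume $(W_r)$, and take $u,w$ from Lemma~\ref{l:key}. Choose $n\geq2$ such that $\Sigma(u)^n$
is idempotent and $\chi(u)^n$ is the identity. Put $z=wu^{n-1}$. Then $\Sigma(z)$ is idempotent
and $\chi(z)$ is not the identity. All positive powers of $z$ have the same set of types. They
are also $\equiv_r$-equivalent, because the class of a word can be read from its unique type
with an empty blue part.

We claim that $z^3\equiv_{r+1}z^4$. Splits can be matched because $\Sigma(z^3)=\Sigma(z^4)$. A
new mark in the first copy of $z$, in the last copy, or in an inner copy is matched at the same
position of the first copy, the last copy, or an inner copy, respectively. On each side of the
chosen copies, the remaining factors are either both absent or both positive powers of $z$. So
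Lemma~\ref{l:comp}(1) applies. A new mark outside the graph is matched by a fresh name. This
proves the claim. Since $\chi(z^3)\neq\chi(z^4)$, we have $(W_{r+1})$.

Finally, let $\varphi$ be a sentence of rank $r$, and take $t_0,t_1$ from $(H_r)$. We may assume
that these trees avoid the name constants of $\varphi$. Regard those constants as additional
marks; by Lemma~\ref{l:comp}(1) the trees remain $\equiv_r$-equivalent. So $\varphi$ does not
distinguish $t_0\in L$ from $t_1\notin L$.
\end{proof}

A \emph{heap} is a finite partial function on locations. The logic $\mathrm{SL}(*)$
of~\cite{BDL} is first-order logic over heaps, with the points-to relation and the separating
conjunction $*$.

\begin{cor}\label{c:sl}
$\mathrm{SL}(*)$ is strictly less expressive than MSO on connected acyclic heaps in which every
location has at most two predecessors.
\end{cor}

\begin{proof}
A tree whose edges point towards the root is such a heap, and its subheaps are its subgraphs.
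Reading points-to as $E$ and $*$ as $\mid$ translates $\mathrm{SL}(*)$ into GL. Apply
Theorem~\ref{t:tree}.
\end{proof}

\section{Conclusions and future work}\label{s:concl}

We have shown that GL defines Hamiltonicity on arbitrary directed graphs, and that it misses a
regular language of binary trees. Both results concern what can be known about the edges removed
by a split. In a graph without sources and sinks, the removed parts can be constrained enough to
guarantee that no vertex disappears. In a tree, the remaining part cannot tell an original leaf
from a node whose descendants have been removed.

Some questions are not answered by our methods. Lemma~\ref{l:colour} depends on the direction of
edges. We do not know whether GL can say that the underlying undirected graph of an arbitrary
directed graph is Hamiltonian, or that it has a perfect matching.

We also leave $3$-colourability open. The proof of Lemma~\ref{l:repl} modifies a graph by attaching
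trees to it. This never affects $3$-colourability, so a negative answer would need replacements of
a different kind.

Lastly, the GL-definable tree languages form a proper subclass of the regular ones. It would be
interesting to know whether membership in this subclass is decidable.

\end{document}
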